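# The minimax regret of information design with an unknown prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer repeatedly persuades receivers who know the prior, while she does not. With $d$ states, prior probabilities at least $p_0$, and receiver margin $D$, we show that her minimax regret is
$$\Theta\Big(\min\Big\{T,\ d\log\frac{\log T}{p_0D}\Big\}\Big).$$
The upper bound holds for any number of actions. It improves the $O(\frac d{p_0}\log T)$ bound of Li and Lin exponentially in both $T$ and $1/p_0$, under fewer assumptions.

## 1. Model and results

There are $d\ge2$ states and a finite action set $A$ with $|A|\ge2$. Action $a$ has known payoff vectors $u_a\in[0,1]^d$ for the designer and $v_a\in[0,1]^d$ for the receiver. We write $\|\cdot\|$ for the $\ell_1$ norm, $\odot$ for the coordinatewise product, and $B=[-1,1]^d$.

A *scheme* is a finite family of nonnegative vectors $(x_s)$ with $\sum_sx_s=\mathbf 1$, where $x_s(\omega)$ is the probability of signal $s$ in state $\omega$. In each round the designer commits to a scheme, a fresh state is drawn from the unknown prior $\mu$, and a signal $s$ is sent. The receiver takes an action $b$ maximizing $\langle\mu,x_s\odot v_b\rangle$, breaking ties arbitrarily. The designer observes only the signal and the action.

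A *direct* scheme $x=(x_a)_{a\in A}$ recommends actions. For such a scheme and $b\neq a$, put $c_{ab}=x_a\odot(v_a-v_b)$, so $\|c_{ab}\|\le\|x_a\|$. The optimal value for a known prior is
$$V(\mu)=\max\Big\{\sum_a\langle\mu,x_a\odot u_a\rangle:\ x\text{ direct},\ \langle\mu,c_{ab}\rangle\ge0\ \text{ for all }a\ne b\Big\}.\tag{1}$$
The regret $\mathrm{Reg}(T)$ is $TV(\mu)$ minus the designer's expected total payoff. Throughout, $T\ge3$, and asymptotic notation in our theorems and proofs hides only absolute constants.

Li and Lin [1] make the following assumptions.

* **(A1)** $\mu(\omega)\ge p_0$ for all $\omega$, where $p_0>0$ is known.
* **(A2)** Each action $a$ has a belief $\eta_a$ with $\langle\eta_a,v_a-v_b\rangle\ge D>0$ for all $b\ne a$.
* **(A3)** In each state the receiver's best action is unique, with a gap exceeding $G>0$.
* **(A4)** Some two states have different best actions.

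### Previous results

The best general bound I know of is Theorem 1 of [1]. Under (A1)–(A4),
$$\mathrm{Reg}(T)=O\Big(\frac d{p_0}\log\frac T{p_0DG}\Big).$$
That paper also proves an $\Omega(\log T)$ lower bound, using games with $D=\Theta(T^{-3/2})$. For two actions, one of which the designer always prefers, it obtains $O(p_0^{-1}\log\log(dT))$. Its $\Omega(\log\log T)$ bound for that case covers only two-signal schemes, and it leaves the case of more signals open.

Pan, Zhao, Tambe and Chen [2] obtain $\Theta(\log\log T)$ regret when the prior is known and a scalar bias in the receiver's updating is unknown. They also discuss jointly unknown prior and bias. Their upper bounds have instance-dependent constants. Li and Lin [3] obtain $O(\log^2T)$ regret in a different model with a strategic receiver.

### New results

**Theorem 1.** Under (A1) and (A2) alone, there is a deterministic algorithm, which does not need to know $T$, with
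$$\mathrm{Reg}(T)\le20\,d\,\lceil\log_2\log_2(T+1)\rceil+75\,d\ln\frac{10}{p_0^2D}.$$
The bound also holds, against the sum of the per-round optima, if an adversary announces a new game $(A,u,v)$ satisfying (A2) before every round.

**Theorem 2.** Let $d\ge3$, $p_0\le1/(2d)$ and $D\le1/120$. There is a game, independent of $T$ and satisfying (A2)–(A4) with an absolute constant $G$, with the following property. For every $T$ and every randomized algorithm, even one that observes the states, some prior satisfying (A1) gives
$$\mathrm{Reg}(T)=\Omega\Big(\min\Big\{T,\ d\ln\frac{\ln T}{p_0D}\Big\}\Big).$$
Moreover, a fixed game with two states and two actions forces regret $\Omega(\log\log T)$, however many signals are used.

The two theorems match in all four parameters. They show that the $\log T$ in the lower bound of [1] comes from $\log(1/D)$: every fixed game satisfying (A2) admits doubly logarithmic regret. The last sentence of Theorem 2 answers the open question of [1].

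The algorithm of Theorem 1 uses a fixed point, and I do not claim that it runs in polynomial time. A separate algorithm achieves the improvement in $T$ efficiently.

**Theorem 3.** Under (A1)–(A4), there is a deterministic algorithm with
$$\mathrm{Reg}(T)=O\Big(\frac d{p_0}\log\frac{\log T}{p_0DG}\Big).$$
It uses $\mathrm{poly}(d,|A|,T,\log\frac1{p_0D})$ real arithmetic operations and linear programs of polynomial size.

**Credit for techniques.** The doubly logarithmic rate originates in posted pricing [4]. Tracking the volume of an enlarged knowledge set at several scales is due to Liu, Paes Leme and Schneider [5]. Multiplicative updates of a log-concave density around its centroid appear in [6]. Lagrangian duality for persuasion is standard [7]. Theorem 3 follows [2] in first localizing to inverse-polylogarithmic accuracy, and follows [1, 8] in mixing signals with $\eta_a$.

## 2. A certificate that does not depend on the prior

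Set
$$\Lambda=\frac{10}{p_0D},\qquad\delta=\frac{p_0}\Lambda=\frac{p_0^2D}{10}\le\frac1{10d^2}\le\frac1{40},\qquad Q=\{y\in\mathbb R^d:\ y\ge\tfrac{p_0}2\mathbf 1,\ \|y\|\le2\}.$$

For multipliers $\lambda=(\lambda_{ab})_{a\ne b}\ge0$, let $|\lambda|=\max_a\sum_b\lambda_{ab}$ and
$$\ell_a=u_a+\sum_b\lambda_{ab}(v_a-v_b),\qquad\phi(\omega)=\max_a\ell_a(\omega).$$
Say that $\lambda$ *supports* a direct scheme $x$ if $x_a(\omega)>0$ implies $\ell_a(\omega)=\phi(\omega)$. This condition does not involve the prior.

**Lemma 1.** Suppose $\lambda$ supports $x$, and put $g_a=\sum_b\lambda_{ab}c_{ab}$. Then:

(a) $V(\mu)\le\sum_a\langle\mu,x_a\odot u_a\rangle+\sum_a\langle\mu,g_a\rangle$.

(b) $g_a\ge-x_a$ coordinatewise.

(c) $\frac{p_0D}2|\lambda|\le2+\sum_a\langle y,g_a\rangle$ for every $y\in Q$.

*Proof.* Support gives $x_a\odot\phi=x_a\odot u_a+g_a$, and hence $\phi=\sum_a(x_a\odot u_a+g_a)$. Any $x'$ feasible in (1) has value at most $\sum_a\langle\mu,x'_a\odot\ell_a\rangle\le\langle\mu,\phi\rangle$. This proves (a).

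If $a$ is best for the receiver in state $\omega$, then $\ell_a(\omega)\ge0$. So $\phi\ge0$, which gives (b).

For $y\in Q$ and any $a$, we have $y\ge\frac{p_0}2\eta_a$. Therefore
$$\langle y,\phi\rangle\ge\tfrac{p_0}2\langle\eta_a,\phi\rangle\ge\tfrac{p_0}2\langle\eta_a,\ell_a\rangle\ge\tfrac{p_0D}2\sum_b\lambda_{ab}.$$
Since $\sum_a\langle y,x_a\odot u_a\rangle\le2$, (c) follows. ∎

## 3. Proof of Theorem 1

The algorithm keeps $O(\log\log T)$ estimators of the slacks $\langle\mu,c_{ab}\rangle$. It accepts an obedience constraint if at least one estimator certifies it, and each estimator makes few wrong certifications. A fixed point supplies multipliers only on constraints that are barely certified, so an obeyed recommendation with a large loss is informative.

### 3.1 The algorithm

Let
$$\varepsilon=\delta^3,\qquad\delta_i=\delta^{2^i},\qquad z_i=\delta_i^6\quad(i\ge0),\qquad K_t=\lceil\log_2\log_2(t+1)\rceil.$$
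Then $\delta_{K_t}\le1/(t+1)$.

The algorithm maintains the convex set $S_t$ of priors consistent with the past actions, starting from the whole simplex. It also maintains a log-concave weight function $W_t$ on $Q$, starting from $W_1=1$. Let $\nu_t\in Q$ be the centroid of $W_t$.

In round $t$, let $q_i(c)$ be the lower $\delta_i$-quantile of $\langle Y,c\rangle$, where $Y$ is uniform on $S_t+z_iB$. The function $q_i$ is positively homogeneous, and it is continuous because $Y$ is bounded. Define the scores
$$s_{ab}(x)=\max\Big\{\langle\nu_t,c_{ab}\rangle-\varepsilon\|x_a\|,\ \ \max_{0\le i\le K_t}\big(q_i(c_{ab})-z_i\|x_a\|\big)\Big\}.$$

**Lemma 2.** There are a direct scheme $x$ and multipliers $\lambda$ supporting it such that $|\lambda|\le\Lambda$, all $s_{ab}(x)\ge0$, and $s_{ab}(x)=0$ whenever $\lambda_{ab}>0$.

*Proof.* Consider the compact convex set of pairs $(x,\lambda)$ with $|\lambda|\le\Lambda$. Map $(x,\lambda)$ to the pairs $(x',\lambda')$ in this set for which $\lambda$ supports $x'$ and $\lambda'$ minimizes $\sum\lambda'_{ab}s_{ab}(x)$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(x,\lambda)$.

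If $\lambda_{ab}>0$, minimality gives $s_{ab}(x)\le0$, so $\langle\nu_t,c_{ab}\rangle\le\varepsilon\|x_a\|$. Since $\sum_a\|x_a\|=d$, Lemma 1(c) gives
$$\tfrac{p_0D}2|\lambda|\le2+\varepsilon d|\lambda|.$$
As $\varepsilon d\le p_0D/10$, we get $|\lambda|\le5/(p_0D)<\Lambda$. Thus every multiplier could be increased, and minimality forces all $s_{ab}(x)\ge0$. ∎

The algorithm plays this $x$. For $x_a\neq0$ define
$$\gamma_a=\max\Big(\{0\}\cup\big\{\langle y,c_{ab}\rangle/\|x_a\|:\ y\in S_t,\ \lambda_{ab}>0\big\}\Big),$$
and put $\gamma_a=0$ if $x_a=0$. Call $a$ *wide* if $\gamma_a>\delta^4$, and *narrow* otherwise. Let $h_t=\sum_{a\text{ wide}}g_a$.

After observing the recommendation $a_t$ and the action $b_t$, the algorithm updates as follows.

1. Set $S_{t+1}=\{y\in S_t:\ b_t\in\arg\max_b\langle y,x_{a_t}\odot v_b\rangle\}$.
2. Set $W_{t+1}(y)=W_t(y)\,(1+\langle y,h_t\rangle/20)$.
3. If $b_t\ne a_t$ and $c=c_{a_tb_t}$ satisfies $\langle\nu_t,c\rangle\ge\varepsilon\|x_{a_t}\|$, call the round a *centroid error*. In that case also set $W_{t+1}=0$ on $\{y:\langle y,c\rangle>\langle\nu_t,c\rangle\}$.

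By Lemma 1(b), $h_t\ge-\mathbf 1$. So the affine factor in step 2 is at least $0.9$ on $Q$, and $W_t$ stays log-concave.

We always have $\mu\in S_t$. Also, step 3 never removes a point of the cube $C=\mu+\varepsilon B\subseteq Q$. Indeed, disobedience implies $\langle\mu,c\rangle\le0$, so $\langle y,c\rangle\le\varepsilon\|x_{a_t}\|\le\langle\nu_t,c\rangle$ on $C$. In particular $W_t$ has positive integral.

### 3.2 Counting informative rounds

Call round $t$ *obeyed* if $b_t=a_t$, and *disobeyed* otherwise.

**Lemma 3.** Fix $i\ge0$. On every sample path, among the rounds with $K_t\ge i$:

(a) at most $6d$ are disobeyed and have $q_i(c_{a_tb_t})\ge z_i\|x_{a_t}\|$;

(b) at most $12d\ln(1/\delta_i)/\delta_i$ are obeyed and have $\gamma_{a_t}>\delta_i^4$.

*Proof.* The volume of $S_t+z_iB$ is nonincreasing and lies between $(2z_i)^d$ and $(1+2z_i)^d$. So it shrinks by a total factor of at most $z_i^{-d}=\delta_i^{-6d}$.

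(a) Put $c=c_{a_tb_t}/\|x_{a_t}\|$. Then $\|c\|\le1$, and $c\ne0$ because $q_i(c)\ge z_i$. On $S_{t+1}+z_iB$ we have $\langle y,c\rangle\le z_i\le q_i(c)$. So the round multiplies the volume by at most $\delta_i$.

(b) Take $b$ attaining the maximum in $\gamma_{a_t}$, and put $c=c_{a_tb}/\|x_{a_t}\|$ and $q=q_i(c)$. Since $\lambda_{a_tb}>0$, we have $q\le z_i$. Obedience gives
$$\langle y,c\rangle\ge-z_i\ge q-2z_i\quad\text{on }S_{t+1}+z_iB.$$

The range of $\langle\cdot,c\rangle$ on $S_t+z_iB$ contains $q$ and $\gamma_{a_t}$, so its length $w$ is at least $\delta_i^4/2$. The density of $\langle Y,c\rangle$ is at most $d/w$. This is because a convex body contains the two cones joining any section to a minimizer and a maximizer of $\langle\cdot,c\rangle$.

Hence the round removes at least a fraction
$$\delta_i-2z_id/w\ \ge\ \delta_i-4d\delta_i^2\ \ge\ \delta_i/2$$
of the volume. The count follows. ∎

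Let $f_t$ be the conditional probability, given the past, that round $t$ is disobeyed. Let $F=\mathbb E\sum_{t\le T}f_t$, and let $N$ be the number of centroid errors up to time $T$. Since $s_{a_tb_t}\ge0$, each disobeyed round is a centroid error or is counted in Lemma 3(a). Thus
$$F\le\mathbb EN+6d(K_T+1).\tag{2}$$

### 3.3 Summing the regret

Recommendation $a$ has probability $P_a=\langle\mu,x_a\rangle\ge p_0\|x_a\|$. Hence $\langle\mu,g_a\rangle\le\Lambda\gamma_a\|x_a\|\le\gamma_aP_a/\delta$. Define
$$m_t=\min\{1,\max\{0,\langle\mu,h_t\rangle\}\},\qquad n_t=\delta^{-1}\sum_{a\text{ narrow}}\gamma_aP_a.$$
Disobedience costs at most $1$, and the regret of any round is at most $1$. So Lemma 1(a) gives
$$\mathrm{Reg}(T)\le F+\mathbb E\sum_tm_t+\mathbb E\sum_tn_t.\tag{3}$$

**Narrow recommendations.** The last term is the expected sum of $\gamma_{a_t}/\delta$ over the rounds in which $a_t$ is narrow. These rounds fall into three classes.

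* Disobeyed rounds contribute at most $\delta^3F$.
* Obeyed rounds with $\gamma_{a_t}\le\delta_{K_t}^4$ contribute at most $\sum_t(t+1)^{-3}\le1$.
* Every other round is obeyed and has $\delta_i^4<\gamma_{a_t}\le\delta_{i-1}^4=\delta_i^2$ for some $1\le i\le K_t$.

By Lemma 3(b) and $\delta\le1/40$, the third class contributes at most
$$\sum_{i\ge1}\frac{12d\,\delta_i\ln(1/\delta_i)}\delta\le24d\sum_{i\ge0}\delta_i\ln\frac1{\delta_i}\le3d.$$
Therefore
$$\mathbb E\sum_tn_t\le\delta^3F+4d.\tag{4}$$

**Wide recommendations.** Put $e_t=\varepsilon\Lambda\sum_{a\text{ wide}}\|x_a\|$. Then $e_t\le\delta^2\sum_{a\text{ wide}}P_a\le1$. Lemma 3(b) with $i=0$ gives
$$\mathbb E\sum_te_t\le\delta^2\big(F+12d\ln(1/\delta)/\delta\big)\le\delta^2F+2d.\tag{5}$$
By Lemma 2, $\langle\nu_t,h_t\rangle\le e_t$ and $\varepsilon\|h_t\|\le e_t$.

We now bound $Z_t=\int W_t$ from above and below. Step 2 multiplies it by $1+\langle\nu_t,h_t\rangle/20$. Any half-space containing the centroid of a log-concave density has mass at least $1/e$ (Grünbaum's inequality [9, Lemma 5.12]). So step 3 removes at least $0.9Z_t/e\ge0.3Z_t$. Consequently
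$$\ln(Z_{T+1}/Z_1)\le\tfrac1{20}\sum_te_t-0.3N.\tag{6}$$

If $\langle\mu,g_a\rangle<0$, then some $\langle\mu,c_{ab}\rangle<0$, so recommendation $a$ is certainly disobeyed. Also $\langle\mu,g_a\rangle\ge-P_a$ by Lemma 1(b). Hence $\langle\mu,h_t\rangle\ge-f_t$, and so
$$\langle y,h_t\rangle\ge m_t-f_t-e_t\qquad\text{for all }y\in C.$$
Apply $\ln(1+\xi)\ge\xi-0.1|\xi|$, valid for $|\xi|\le0.1$, with $\xi=(m_t-f_t-e_t)/20$. The cube $C$ is never cut, and $\mathrm{vol}(C)/\mathrm{vol}(Q)\ge\varepsilon^d$. Therefore
$$\ln(Z_{T+1}/Z_1)\ge d\ln\varepsilon+\tfrac1{20}\sum_t(0.9m_t-1.1f_t-1.1e_t).\tag{7}$$

Together, (6) and (7) give
$$0.9\sum_tm_t+6N\le60d\ln\tfrac1\delta+1.1\sum_tf_t+2.1\sum_te_t.$$
Take expectations and use (5). By (2), $6\,\mathbb EN\ge3\,\mathbb EN\ge3F-18d(K_T+1)$. We obtain
$$0.9\Big(\mathbb E\sum_tm_t+2F\Big)\le60d\ln\tfrac1\delta+18d(K_T+1)+4.2d.$$
With (3), (4) and $\ln(1/\delta)\ge\ln40$, this yields
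$$\mathrm{Reg}(T)\le20dK_T+67d\ln\tfrac1\delta+29d\le20dK_T+75d\ln\tfrac1\delta.$$
No step required the game to be the same in different rounds. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We show that low regret requires information about the prior, and that actions supply information only at a cost in regret.

### 4.1 The game

Let $k=\lfloor(d-1)/2\rfloor\ge d/4$. There are $k$ *blocks* of two states $(j,0),(j,1)$. The remaining one or two states are *helpers*, each of probability $p_0$. Their total probability $p$ is at most $\min\{1/d,1/4\}$.

Put $\rho=(1-p)/k\ge2/d$. Draw $\theta$ uniformly from $[\frac14,\frac13]^k$ and set
$$\mu(j,1)=\rho\theta_j,\qquad\mu(j,0)=\rho(1-\theta_j).$$
Then (A1) holds.

For an unnormalized belief $y$, let $H$ be its mass on the helpers and $R_j$ its mass on the blocks other than $j$. Let $\kappa=60D\le\frac12$ and $\psi_j=4y_{j1}-2y_{j0}-10R_j-H$. The actions are $\varnothing$ and, for each block, $j$, $j^+$ and $j^-$. The receiver's payoffs are the linear forms
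$$v_\varnothing=0,\qquad v_j=\psi_j+\kappa H,\qquad v_{j^\pm}=\psi_j\pm(y_{j1}-y_{j0}).$$
The designer earns $1$ if the action is $j$ and the state is in block $j$, and $0$ otherwise.

The following beliefs witness the margins.

| Action | Belief | Margin |
|---|---|---|
| $\varnothing$ | state $(1,0)$ | $1$ |
| $j^+$ | state $(j,1)$ | $1$ |
| $j^-$ | $y_{j1}=3/8,\ y_{j0}=5/8$ | $1/4$ |
| $j$ | $y_{j1}=y_{j0}=3/8,\ H=1/4$ | $\kappa/4$ |

All coefficients lie in $[-10,5]$. After rescaling them to $[0,1]$, (A2) holds with margin $\kappa/60=D$. Each state has a best action with gap at least $1/30$, and (A4) holds.

We bound the regret averaged over $\theta$, so we may take the algorithm to be deterministic. Fix any deterministic tie-breaking rule depending on the posterior, for example one that favors the designer. Let $r_t$ be the expected regret of round $t$, averaged over $\theta$.

Consider the scheme whose $j$-th signal induces $y_{j1}=\rho\theta_j$, $H=p/k$, $y_{j0}=y_{j1}+\kappa H$ and $R_j=0$, and which reveals all remaining mass. It is feasible because $\kappa p\le(1-p)/3$. Action $j$ is a best response to signal $j$, since
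$$v_j=v_{j^-}=2y_{j1}-(1+\kappa)H\ge0.$$
Hence $V(\mu)\ge2\rho\sum_j\theta_j+\kappa p$.

In any scheme, a signal $x$ answered by an action $j$ satisfies, with $y=\mu\odot x$,
$$\sigma:=y_{j1}-y_{j0}+\kappa H\in[0,2\kappa H].$$
It earns $y_{j0}+y_{j1}=2y_{j1}+\kappa H-\sigma$. Let $\Sigma_t$ be the expected sum of $\sigma$ over all such signals of the round-$t$ scheme. Say that a *miss* occurs if the state is some $(j,1)$ and the action is not $j$. Summing over signals gives
$$r_t\ge2\Pr[\text{miss in round }t]+\Sigma_t,\qquad0\le\Sigma_t\le2\kappa p.\tag{8}$$

### 4.2 Two information inequalities

Let $I_t$ be the mutual information, in nats, between $\theta$ and the history before round $t$, including the states.

**Lemma 4.** If $r_t\le1/24$, then $\Sigma_t\ge\exp\big(-\frac43(I_t/k+5)\big)$.

*Proof.* Choose a block $J$ uniformly. Draw a fresh signal $x$ from the round-$t$ scheme conditional on state $(J,1)$. Let $\mathcal E$ be the event that the receiver would answer it with action $J$. Since $k\rho\ge\frac34$ and $\theta_j\ge\frac14$, a miss has probability at least $\frac3{16}\Pr[\mathcal E^c]$. So (8) gives $\Pr[\mathcal E^c]\le3r_t\le\frac18$.

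The helper mass $H$ of a signal does not depend on $\theta$. Define the estimator
$$\hat\theta=\frac{x_{J0}-\kappa H/\rho}{x_{J0}+x_{J1}}.$$
On $\mathcal E$ we have $\sigma=\rho(x_{J0}+x_{J1})(\theta_J-\hat\theta)\ge\rho\,x_{J1}|\theta_J-\hat\theta|$. Hence
$$\Sigma_t\ge\tfrac34\,\mathbb E\big[|\theta_J-\hat\theta|\,\mathbf 1_{\mathcal E}\big].$$

For any $\zeta>11\Sigma_t$, Markov's inequality gives $\Pr[|\theta_J-\hat\theta|\le\zeta]\ge\frac34$. If $\theta_J$ and $\hat\theta$ were independent given $J$, this probability would be at most $24\zeta$. The data-processing inequality therefore gives
$$I(\theta_J;\hat\theta\mid J)\ge\tfrac34\ln\tfrac1{24\zeta}-\ln2.$$
The $\theta_j$ are independent, so the left side is at most $I_t/k$. Let $\zeta\downarrow11\Sigma_t$ and use $\frac34\ln264+\ln2<5$. ∎

**Lemma 5.** For any numbers $\beta_\tau\in(0,1]$,
$$I_t\le I(\theta;\omega_1,\dots,\omega_{t-1})+\sum_{\tau<t}\Big(\ln(1+3\beta_\tau)+10\,r_\tau\ln\frac1{\beta_\tau}\Big).$$
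The first term is at most $t\ln2$. If $t\le kN$ for a positive integer $N$, it is also at most $k(\frac12\ln N+1)$.

*Proof.* Call block $j$ *eligible* for a signal $x\ne0$ if, for some $\theta$, one of $j,j^+,j^-$ is a best response to $x$. For that $\theta$, comparison with $\varnothing$ gives
$$5y_{j1}\ge y_{j0}+10R_j+H/2.$$
Hence $y_{j1}\ge\|y\|/11$, and $y_{j1}\ge2y_{i1}$ for all $i\ne j$. It follows that $j$ is the unique maximizer of $i\mapsto x_{i1}$, so at most one block is eligible.

Changing $\theta$ multiplies each coordinate of $y$ by a factor in $[\frac34,\frac43]$. So if $j$ is eligible, the posterior probability of $(j,1)$ exceeds $1/20$ for every $\theta$.

Given the realized signal, predict action $j$ if block $j$ is eligible, and $\varnothing$ if no block is. At most three other actions are possible. The prediction fails with probability at most $20\Pr[\text{miss}]\le10r_\tau$. Give weight $1$ to the prediction and weight $\beta_\tau$ to each alternative. Since entropy is at most cross-entropy, the entropy of the action given the signal vector is at most $\ln(1+3\beta_\tau)+10r_\tau\ln(1/\beta_\tau)$.

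Now apply the chain rule, revealing all the states first. Given the states and the earlier history, a signal is independent of $\theta$. This proves the displayed inequality.

The block or helper containing a state is independent of $\theta$, so each state carries at most $\ln2$ of information. For the last claim, divide each coordinate range of $\theta$ into $m=\lceil\sqrt N\rceil$ equal parts. The cell containing $\theta$ has entropy $k\ln m$. Two priors in one cell have KL divergence at most $\frac{16}3(12m)^{-2}$, by the bound $\mathrm{KL}(a\|b)\le(a-b)^2/(b(1-b))$ for Bernoulli laws. So the states carry at most $k\ln m+k/27\le k(\frac12\ln N+1)$. ∎

### 4.3 Completing the proof

**Dependence on $p_0D$.** Let $L=\ln\frac1{p_0D}$. Taking $\beta_\tau=1$ in Lemma 5 gives $I_t\le3t$. Lemma 4 and (8) then give $r_t\ge e^{-11}$ for $t\le k$.

Also $\Sigma_t\le2\kappa p\le240p_0D$. So by Lemma 4, $r_t\le\frac1{24}$ implies $L<4t/k+13$. If $L\ge26$, it follows that $r_t>\frac1{24}$ for all $t\le kL/8$. Since all $r_t\ge0$, for every value of $L$ we get
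$$\sum_{t\le T}r_t=\Omega(\min\{T,kL\}).\tag{9}$$

**Dependence on $T$.** Group the first $kM$ rounds into $M=\lfloor T/k\rfloor$ consecutive batches of $k$. Let $\bar r_n$ be the average of $r_t$ over batch $n$, and put
$$\Phi_N=\sum_{n\le N}\bar r_n\ln(n+1)\qquad(N\le M).$$
Use $\beta_\tau=(n+1)^{-2}$ in batch $n$. For $t\le kN$, Lemma 5 gives $I_t/k\le\frac12\ln N+3+20\Phi_N$. By Lemma 4 and (8),
$$r_t\ge e^{-11}N^{-2/3}e^{-27\Phi_N}\qquad(t\le kN).$$
This holds trivially when $r_t>1/24$.

Summing gives $\Phi_N\ge e^{-12}N^{1/3}e^{-27\Phi_N}$. Since $\Phi_N\le e^{\Phi_N}$, we get $28\Phi_N\ge\frac13\ln N-12$. So $\Phi_N\ge\frac1{100}\ln(N+1)$ for $N\ge N_0$, an absolute constant. Summation by parts now yields
$$\sum_{n\le M}\bar r_n\ge\sum_{N_0\le n<M}\Phi_n\Big(\frac1{\ln(n+1)}-\frac1{\ln(n+2)}\Big)\ge\frac1{100}\sum_{N_0\le n<M}\frac1{(n+2)\ln(n+2)}.$$
Therefore, for $M\ge 2$,
$$\sum_{t\le T}r_t\ge k\Big(\tfrac1{100}\ln\ln\lfloor T/k\rfloor-O(1)\Big).\tag{10}$$

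Fix a large absolute constant $C_0$. If $\ln\ln T\le C_0L$, then (9) proves the claimed bound. Otherwise, because $L\ge\ln(2d)$, the horizon is large and $T\ge k^2$. Then (10) gives $\Omega(k\ln\ln T)$, which again proves it.

**Two actions.** Take $k=1$ and no helpers, so $p=H=0$ and $\rho=1$. Use only the actions $\varnothing$ and $1$, with $v_\varnothing=0$ and $v_1=y_{11}-y_{10}$, and the same designer payoff.

Then $V(\mu)\ge2\theta$, and the first inequality in (8) holds with $\Sigma_t\ge0$. Action $1$ requires $y_{11}\ge\|y\|/2$, so the eligibility argument applies. Lemmas 4 and 5 and the derivation of (10) use nothing else. The regret is therefore $\Omega(\log\log T)$. ∎

## 5. Proof of Theorem 3

We use two known results.

* **Warm start** [1, Lemma 3 and Claim 1]. Under (A1), (A3) and (A4), for $0<\rho\le p_0$, binary search finds a prior $\hat\mu$ with $\|\hat\mu-\mu\|\le\rho$. It takes at most $\frac{2d}{p_0}\log_2\frac{6d}{G^2p_0^4\rho}$ rounds in expectation.
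* **Shallow cuts** [10, §3.3]. Let $E$ be an ellipsoid centered at $0$, and take a half-space that does not contain $\nu+E/(2d)$. One can compute an ellipsoid containing its intersection with $\nu+E$, of volume at most $e^{-\Omega(1/d)}\mathrm{vol}(E)$.

In this section set $\rho=\delta^{12}/\ln^2(T/\delta)$, $\tau_0=\rho/T$ and $z=\tau_0^2$. Run the warm start, at cost $O(\frac d{p_0}\log\frac{\log T}{p_0DG})$. We show that the remaining rounds cost $O(d\log\log T)$.

### 5.1 The algorithm

Maintain a polytope $\mathcal P$, initially $\hat\mu+2\rho B\subseteq Q$. When a signal $\tilde x$ is answered by $b$, add the constraints $\langle y,c\rangle\ge-z\|c\|$ for all $c=\tilde x\odot(v_b-v_{b'})$ with $b'\neq b$. Thus $\mu+zB\subseteq\mathcal P$ always.

Start with the unit Euclidean ball around $\hat\mu$. Before each round, apply shallow cuts until the current ellipsoid satisfies
$$\nu+E/(2d)\subseteq\mathcal P\subseteq\nu+E.$$
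By volume, there are $O(d^2\ln\frac1z)=O(d^2\ln\frac T\delta)$ cuts in total. An *epoch* is a maximal run of rounds with the same ellipsoid.

At the start of an epoch, solve (1) with $\nu$ in place of $\mu$. Choose a solution $x$ with at most $d$ nonzero vectors $x_a$. To obtain one, reoptimize over nonnegative scalar multiples of the vectors of any optimum and take a basic solution.

By LP duality and $\nu>0$, some $\lambda$ supports $x$ and satisfies $\lambda_{ab}\langle\nu,c_{ab}\rangle=0$. Lemma 1(c) gives $|\lambda|\le\Lambda$.

For each $a$ with $x_a\ne0$, let $\xi_a=\frac{p_0}2\eta_a/\hat\mu$ coordinatewise, so $\|\xi_a\|\le1$. Define
$$\bar c_{ab}(\tau)=\big(x_a/\|x_a\|+\tau\xi_a\big)\odot(v_a-v_b).$$
For $y\in\mathcal P$ we have $|y(\omega)/\hat\mu(\omega)-1|\le D/2$. So the affine function $\tau\mapsto\langle y,\bar c_{ab}(\tau)\rangle$ has slope in $[\delta,1]$. Its value at $0$ is nonnegative for $y=\nu$, and hence at least $-4\rho$ throughout $\mathcal P$.

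In each round, let $\tau_a$ be the least $\tau\ge\tau_0$ such that $\langle y,\bar c_{ab}(\tau)\rangle\ge0$ for all $y\in\mathcal P$ and $b\ne a$. It is found by linear-fractional programs, which reduce to LPs. It satisfies
$$\tau_a\le\bar\tau:=4\rho/\delta\le\delta^{10}.$$

Put $\tau'_a=\tau_a-\tau_a^{3/2}$ and $\alpha=\sum_a\tau_a\|x_a\|\le\frac12$. Recommend $a$ with the vector
$$\tilde x_a=(1-\alpha)\big(x_a+\tau'_a\|x_a\|\,\xi_a\big).$$
These vectors sum to at most $(1-\alpha)(1+\alpha)\mathbf 1$. Assign the remainder to one extra signal that recommends nothing.

### 5.2 Regret apart from disobedience

Suppose $\lambda_{ab}>0$. The point $y=\nu-(\mu-\nu)/(2d)$ lies in $\mathcal P$, so
$$-\tau_a\le\langle y,\bar c_{ab}(0)\rangle=-\langle\mu,\bar c_{ab}(0)\rangle/(2d).$$
By Lemma 1(a), the regret of the round is at most the probability of disobedience plus $(1+2d\Lambda)\alpha$. Recommendation $a$ has probability at least $p_0\|x_a\|/2$. So the second term is covered in expectation by charging $6d\tau_a/\delta$ whenever $a$ is recommended.

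A disobeyed round is charged at most $1$. All rounds with $\tau_a\le2\tau_0$ together are charged at most $1$.

Within an epoch, each $\tau_a$ is nonincreasing. An obeyed recommendation with $\tau_a>2\tau_0$ lowers it to at most
$$\tau'_a+2z/\delta\le\tau_a-\tau_a^{3/2}/2.$$
This lowers $\sqrt{\tau_a}$ by at least $\tau_a/4$. So these values of $\tau_a$ sum to at most $4\sqrt{\bar\tau}$ per recommended action and epoch. Their total charge is
$$O\big(d^2\ln(T/\delta)\big)\cdot d\cdot4\sqrt{\bar\tau}\cdot6d/\delta=O(d^4\delta^{9/2})=O(1).$$

### 5.3 Counting disobeyed rounds

Suppose recommendation $a$ is answered by $b\ne a$, and put $c=\bar c_{ab}(\tau'_a)$. Then $\|c\|\le2$ and $\langle\nu,c\rangle\ge\delta\tau_a/2$. Every $y$ in every later polytope satisfies
$$-\tau_a^{3/2}\le\langle y,c\rangle\le2z\le\tau_a^{3/2}.$$

Fix $w\le\bar\tau$, and suppose there are $10d$ disobeyed rounds with $\tau_a\in(w^{1.1},w]$. List their centers and vectors in order as $(\nu_l,c_l)$, and put
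$$M_l=w^3I+\sum_{j<l}c_jc_j^\top.$$
Each center lies in the polytope of its round, so $\nu_l^\top M_l\nu_l\le(l+3)w^3\le12dw^3$. By Cauchy–Schwarz and $w\le\delta^{10}$,
$$c_l^\top M_l^{-1}c_l\ge\frac{\langle\nu_l,c_l\rangle^2}{\nu_l^\top M_l\nu_l}\ge\frac{\delta^2w^{-0.8}}{48d}\ge w^{-0.4}.$$
Since $\det M_{l+1}=(1+c_l^\top M_l^{-1}c_l)\det M_l$, we get
$$\det M_{10d+1}\ge w^{3d}\,w^{-4d}=w^{-d}.$$
But the trace of $M_{10d+1}$ is at most $41d$, so its determinant is at most $41^d$. This is a contradiction.

The interval $[\tau_0,\bar\tau]$ is covered by $O(\log\log T)$ ranges $(w^{1.1},w]$, because $\tau_0\ge\bar\tau^2/T$. So there are $O(d\log\log T)$ disobeyed rounds, which proves Theorem 3. ∎

## References

1. C. Li and T. Lin. *Information Design with Unknown Prior.* arXiv:2410.05533; extended abstract in ITCS 2025.
2. Y. Pan, S. Zhao, M. Tambe and Y. Chen. *Learning to Persuade a Biased Receiver.* arXiv:2605.15331.
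3. C. Li and T. Lin. *Learning to Design Information.* arXiv:2611.05701.
4. R. Kleinberg and T. Leighton. *The Value of Knowing a Demand Curve.* FOCS 2003.
5. A. Liu, R. Paes Leme and J. Schneider. *Optimal Contextual Pricing and Extensions.* SODA 2021; arXiv:2003.01703.
6. R. Paes Leme, C. Podimata and J. Schneider. *Density-Based Algorithms for Corruption-Robust Contextual Search and Convex Optimization.* arXiv:2206.07528.
7. S. Dughmi, R. Niazadeh, A. Psomas and S. M. Weinberg. *Persuasion and Incentives Through the Lens of Duality.* WINE 2019.
8. Y. Zu, K. Iyer and H. Xu. *Learning to Persuade on the Fly: Robustness Against Ignorance.* EC 2021.
9. L. Lovász and S. Vempala. *The Geometry of Logconcave Functions and Sampling Algorithms.* Random Structures & Algorithms 30 (2007).
10. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
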